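# Admissibility and inadmissibility of maximum likelihood estimators in logistic and log-linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the exact admissibility, under quadratic loss, of the probabilities fitted by maximum likelihood in models for categorical data. The likelihood equations are treated as a benchmark constraint, which reduces each model to a small derived problem. We show that the maximum likelihood estimator is admissible for all sample sizes in a logistic regression model if and only if the model is saturated, and in a hierarchical log-linear model if and only if the model is decomposable. In Berkson's bioassay problem with three or more equally spaced doses, it is inadmissible for every common group size $n\ge2$. With an intercept and $J$ covariates, it is inadmissible for almost every design with at least $J+4$ points. For the $2\times2\times2$ table without three-factor interaction, it is admissible exactly when $n\le5$. The improved estimators are constructed explicitly.

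## 1. Introduction

This paper concerns the admissibility of maximum likelihood estimators (MLEs) of probabilities in logistic regression and in log-linear models. For unrestricted binomial and multinomial distributions the sample proportions are admissible; see Johnson [11] and Brown [6]. Once a model is imposed, the MLE usually has no closed form, and much less is known.

In logistic regression the question goes back to Berkson [3, 4], who challenged the MLE on the ground of mean squared error. His standard example was a bioassay with three equally spaced doses and ten subjects at each. The ensuing work, such as Amemiya [1] and Ghosh and Sinha [8], compares estimators of the coefficients through second-order expansions. The estimated coefficients are infinite with positive probability, so an exact comparison is more naturally made for the fitted probabilities.

For contingency tables, Meeden, Geyer, Lang and Funo [15] proved that the MLE is admissible in every decomposable model. To our knowledge, exact admissibility has remained undecided both in Berkson's problem and in nondecomposable models.

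Kubokawa and Strawderman [13] studied estimators of normal means subject to a benchmark constraint $W'\hat\mu=W'y$. They set aside what the constraint fixes and decided admissibility in the remaining derived problem. They also showed that a prior which is flat in the constrained directions yields a Bayes estimator that meets the constraint by itself. The likelihood equations of a logistic or log-linear model form a constraint of this type, and we give a discrete version of their flat-prior construction. Our main tool is a way to recognize, and to improve on, a constrained estimator which is not Bayes.

Section 2 sets up the problem. It shows that an estimator can be improved whenever a certain product of its values around a cycle of sample points differs from one. It also gives an admissible estimator which satisfies the likelihood equations. Section 3 treats logistic regression, first for general designs and then for Berkson's problem. Section 4 proves the converse of the theorem of [15], with an explicit bound on the sample size. Section 5 contains concluding remarks, and the longer proofs are in the Appendix.

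## 2. The likelihood constraint and the dominance property

### 2.1. The product multinomial model and the setup of the problem

Let a finite set of cells be divided into groups $\mathcal A_1,\dots,\mathcal A_k$. The counts $(y_a)_{a\in\mathcal A_i}$ are multinomial with size $n_i$, independently over $i$, with probabilities
$$
p_a(\theta)=e^{w_a'\theta}\Big/\sum_{b\in\mathcal A_i}e^{w_b'\theta},\qquad a\in\mathcal A_i .
\tag{2.1}
$$
The vectors $w_a$ are known and $\theta$ is unrestricted. Logistic regression has two cells in each group, and a log-linear model has a single group.

Let $W$ be the matrix with rows $w_a'$. The statistic $T=W'y$ is sufficient and takes values in a finite set $\mathcal T$, with
$$
P_\theta(t)=c(t)\exp\{\theta't-\psi(\theta)\},\qquad c(t)>0 .
$$
An estimator $\delta$ of $p=(p_a)$ is an array which sums to one in each group. Its risk is
$$
R(\theta,\delta)=E_\theta\|\delta-p(\theta)\|^2 .
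$$
By convexity it suffices to consider nonrandomized functions of $T$. We allow negative entries, since projection onto the probability arrays removes them without increasing the loss. Differences of estimators lie in the space $\mathcal V$ of arrays which sum to zero in each group.

The fitted counts of $\delta$ are $\mu_a=n_i\delta_a$, $a\in\mathcal A_i$. We call $\delta$ *benchmarked* if
$$
W'\mu=W'y .
\tag{2.2}
$$
Let $\hat p$ be the MLE in the closure of the model, and let $\mathcal C$ be the convex hull of $\mathcal T$. We use the following standard facts; see Barndorff-Nielsen [2] and Lauritzen [14].

* The fitted counts $\hat\mu$ uniquely maximize $-\sum_a\mu_a\log\mu_a$ among nonnegative arrays with group totals $n_i$ satisfying (2.2).
* The point $t$ lies in the relative interior of $\mathcal C$ if and only if some strictly positive array satisfies these constraints. We then call $t$, and the data $y$, *interior*. In this case $\hat p(t)=p(\hat\theta)$ for a finite $\hat\theta$.

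**Remark 2.1.** All our conclusions on admissibility hold for every positive definite quadratic loss, by an argument of Shinozaki (see Rao [16]). Suppose that $\delta+h$ dominates $\delta$ for an inner product $\langle\cdot,\cdot\rangle_1$ on $\mathcal V$. Given another inner product, define $h^*$ by $\langle h^*,v\rangle_2=\langle h,v\rangle_1$ for $v\in\mathcal V$. Under the second loss, the risk of $\delta+\varepsilon h^*$ minus that of $\delta$ is at most $-\varepsilon E\|h\|_1^2+\varepsilon^2E\|h^*\|_2^2$. For small $\varepsilon>0$ this is negative at every $\theta$.

### 2.2. Improvement along a cycle

Let $a$ and $b$ be cells of the same group, and suppose that $t$ and $t^*=t+w_a-w_b$ belong to $\mathcal T$. From (2.1),
$$
p_a(\theta)\frac{P_\theta(t)}{c(t)}=p_b(\theta)\frac{P_\theta(t^*)}{c(t^*)} .
\tag{2.3}
$$
This is a difference identity of the kind used by Hudson [10].

A *cycle* consists of distinct points $t_1,\dots,t_\ell\in\mathcal T$ and pairs of cells $(a_j,b_j)$, each pair within one group, such that $t_{j+1}=t_j+w_{a_j}-w_{b_j}$. Indices are taken modulo $\ell$. If all the entries involved are positive, the *cycle ratio* of $\delta$ is
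$$
K=\prod_{j=1}^{\ell}\frac{\delta_{a_j}(t_j)}{\delta_{b_j}(t_{j+1})}.
$$
Integrating (2.3) against a prior shows that $K=1$ for a posterior mean. This condition has the form of Kolmogorov's criterion for reversibility (Kelly [12]). It is a discrete counterpart of the gradient form of Bayes estimators of a normal mean (Brown [5]).

Suppose that $K\ne1$. The linear equations
$$
f_j\,\delta_{a_j}(t_j)-f_{j-1}\,\delta_{b_{j-1}}(t_j)=-c(t_j),\qquad j=1,\dots,\ell,
$$
have determinant $\prod_j\delta_{a_j}(t_j)-\prod_j\delta_{b_j}(t_{j+1})\ne0$, so they have a solution. With $e_a$ denoting a unit vector, put
$$
g_j=(f_je_{a_j}-f_{j-1}e_{b_{j-1}})/c(t_j).
$$
Then $g_j'\delta(t_j)=-1$, while (2.3) gives $\sum_jP_\theta(t_j)\,g_j'p(\theta)=0$ for all $\theta$.

Let $h_j$ be the orthogonal projection of $g_j$ onto $\mathcal V$, and let $\varepsilon=1/\max_j\|g_j\|^2$. Define
$$
\delta^*(t_j)=\delta(t_j)+\varepsilon h_j,\qquad \delta^*(t)=\delta(t)\ \text{ for all other } t.
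\tag{2.4}
$$
Since $\delta-p\in\mathcal V$,
$$
\begin{aligned}
R(\theta,\delta^*)-R(\theta,\delta)
&=\sum_jP_\theta(t_j)\bigl[2\varepsilon g_j'\{\delta(t_j)-p(\theta)\}+\varepsilon^2\|h_j\|^2\bigr]\\
&\le-\varepsilon\sum_jP_\theta(t_j)<0 .
\end{aligned}
$$
We have proved the following lemma.

**Lemma 2.1.** *If $K\neq1$ for some cycle, then $\delta$ is inadmissible, and the estimator (2.4) has strictly smaller risk at every $\theta$.*

### 2.3. Bayes estimators satisfying the likelihood equations

Each face $F$ of $\mathcal C$, including $\mathcal C$ itself, is the set on which some linear function $\xi't$ is maximal. As $z\to\infty$, $p(\theta+z\xi)$ tends to a limit $p^F(\theta)$. This is the model (2.1) restricted to the cells which maximize $\xi'w_a$ in their group. Under this *face model*, $T$ lies in $F$ and has probabilities $c(t)\exp\{\theta't-\psi_F(\theta)\}$.

Write $\operatorname{ri}F$ for the relative interior of $F$. Consider the following condition on $\delta$ and $F$.

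**(A1)** There is a measure on the face model such that, for each $t\in\mathcal T\cap\operatorname{ri}F$, the marginal $m_F(t)$ is positive and finite and the posterior mean of $p$ is $\delta(t)$.

We use the stepwise Bayes argument of Hsuan [9] and Brown [6]. Suppose that $R(\theta,\delta^*)\le R(\theta,\delta)$ for all $\theta$. By continuity the inequality holds in every face model. If $\delta^*=\delta$ on all proper faces of $F$, then integrating the risk difference against the measure in (A1) gives
$$
\sum_{t\in\mathcal T\cap\operatorname{ri}F}m_F(t)\,\|\delta^*(t)-\delta(t)\|^2\le0 .
$$
Hence $\delta^*=\delta$ on $F$. Induction on the dimension of $F$ gives the next lemma.

**Lemma 2.2.** *If (A1) holds for all proper faces of $\mathcal C$, then any estimator whose risk is nowhere larger than that of $\delta$ agrees with $\delta$ at all noninterior points. If (A1) also holds for $\mathcal C$, then $\delta$ is admissible.*

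Now take the flat prior for $\theta$ on the linear space $H_F$ parallel to $F$. For $t\in\operatorname{ri}F$, put
$$
\tilde p(t)=\frac{\int_{H_F}p^F(\theta)\,e^{\theta't-\psi_F(\theta)}\,d\theta}{\int_{H_F}e^{\theta't-\psi_F(\theta)}\,d\theta}.
$$
At a vertex, the prior is a point mass. Since $\psi_F(\theta)\ge\max_{u\in F}\theta'u$, the function $e^{\theta't-\psi_F(\theta)}$ decays exponentially on $H_F$. Its gradient therefore integrates to zero, so the posterior mean of $\nabla\psi_F(\theta)=E[T\mid\theta]$ is $t$. This is the identity of Diaconis and Ylvisaker [7], and it says that $\tilde p$ satisfies (2.2). We obtain a discrete version of the construction in [13].

**Proposition 2.1.** *In every model (2.1), the estimator $\tilde p$ is benchmarked and admissible. It agrees with $\hat p$ wherever (2.2) and the group totals admit only one nonnegative solution.*

## 3. Properties in logistic regression

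Let $y_i\sim\mathrm{Bin}(n_i,\pi_i)$ independently for $i=1,\dots,k$, where
$$
\pi_i=\sigma(\eta_i),\qquad \eta_i=x_i'\theta,\qquad \sigma(z)=1/(1+e^{-z}).
$$
Put $N=\sum_in_i$. We assume that $x_i\ne0$ and that $x_i\ne\pm x_j$ for $i\ne j$; otherwise a group can be dropped or two groups pooled. Here $T=\sum_iy_ix_i$, and the loss is twice the sum of squared errors in the $\pi_i$.

A step from $t$ to $t+x_i$ contributes the factor
$$
A_i(t)=\frac{\hat\pi_i(t)}{1-\hat\pi_i(t+x_i)}
$$
to the cycle ratio of the MLE, and the reverse step contributes $1/A_i(t)$. Thus, if $t$, $t+x_i$, $t+x_i+x_j$ and $t+x_j$ are interior sample points, they form a cycle with ratio
$$
K_{ij}(t)=\frac{A_i(t)\,A_j(t+x_i)}{A_j(t)\,A_i(t+x_j)} .
\tag{3.1}
$$

### 3.1. General designs

The model is *saturated* if $x_1,\dots,x_k$ are linearly independent. In that case (2.2) forces $\hat\pi_i=\tilde\pi_i=y_i/n_i$, and the MLE is admissible by Proposition 2.1. In the Appendix we show that in every other design some ratio (3.1) differs from one when the groups are large.

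**Proposition 3.1.** *If the model is saturated, the MLE is admissible for all $n_1,\dots,n_k$. If it is not saturated and $N\to\infty$ with $n_i/N\to\omega_i>0$, then the MLE is inadmissible for all sufficiently large $N$.*

For continuous covariates, large samples are not needed. The following result is also proved in the Appendix.

**Proposition 3.2.** *Let $x_i=(1,u_i')'$ with $u_i\in\mathbb R^J$, $J\ge1$. Fix $n_1,\dots,n_k\ge1$, and assume either*

1. *$k\ge J+4$, or*
2. *$k\ge J+2$ and $n_i\ge3$ for all $i$.*

*Then the MLE is inadmissible for Lebesgue almost every $(u_1,\dots,u_k)$.*

The first case includes ungrouped binary regression with covariates drawn from a density and then held fixed.

### 3.2. Berkson's bioassay problem

Let $\eta_i=\alpha+\beta d_i$, with doses $d_1<\dots<d_k$ and $k\ge3$. Then $T=(\sum y_i,\sum d_iy_i)$. The data are interior if and only if some success occurs at a lower dose than some failure, and some success occurs at a higher dose than some failure.

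We call the design *symmetric* if, after a shift of the doses, $d_{k+1-i}=-d_i$ and $n_{k+1-i}=n_i$. In such a design the MLE at $(m,0)$, $0<m<N$, is $\hat\pi_i=m/N$ for all $i$.

For a dose $d\ge0$, consider the path
$$
(m,0)\ \longrightarrow\ (m+1,d)\ \longrightarrow\ (m+2,0),
\tag{3.2}
$$
which adds a success at $d$ and then one at $-d$. Assume that its three points are interior sample points and that $m+1<N/2$. Let $(\alpha_d,\beta_d)$ be the MLE at the middle point. The two factors along the path have product $m\,\varphi(d)/(N-m-2)$, where
$$
\varphi(d)=\frac{\sigma(\alpha_d-\beta_dd)}{1-\sigma(\alpha_d+\beta_dd)}
=\frac{1+\exp(\alpha_d+\beta_dd)}{1+\exp(-\alpha_d+\beta_dd)} .
\tag{3.3}
$$
Two such paths, through doses $d>d'\ge0$, form a cycle with ratio $K=\varphi(d)/\varphi(d')$.

We show that $K<1$. The map $\nabla\psi$ is strictly monotone, and the fitted slope at $(m+1,0)$ is zero. Hence $\beta_d>\beta_{d'}\ge0$. By symmetry, the first likelihood equation at $(m+1,d)$ reads
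$$
\sum_in_i\,\frac{\sinh\alpha_d}{\cosh\alpha_d+\cosh(\beta_dd_i)}=2(m+1)-N<0 ,
$$
and the same holds for $d'$. Both intercepts are therefore negative. The left side is strictly increasing in $\alpha$, and for $\alpha<0$ it is strictly increasing in $\beta\ge0$. It follows that $\alpha_d<\alpha_{d'}<0$.

The function $(1+e^{\alpha+z})/(1+e^{-\alpha+z})$ is strictly increasing in $\alpha$, and for $\alpha<0$ it is strictly decreasing in $z$. Since $\beta_dd>\beta_{d'}d'$, (3.3) gives $\varphi(d)<\varphi(d')$.

It remains to find suitable paths.

*Case 1: $k$ is odd, and there are at least two subjects at positive doses.* Here $N\ge5$. Take $m=1$, $d'=0$ and any positive dose $d$. The four points arise from single successes at the doses in $\{0\}$, $\{0,d\}$, $\{0,\pm d\}$ and $\{\pm d\}$. The second is interior because failures remain on both sides of zero. The other three have the form $(m,0)$ with $0<m<N$.

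*Case 2: $k$ is even and $N\ge8$.* Take $m=2$ and positive doses $d>d'$. The four points arise from $\{\pm d\}$, $\{\pm d',d\}$, $\{\pm d,\pm d'\}$ and $\{\pm d,d'\}$. Each has successes and failures on both sides of zero, and so is interior.

For odd $k$ the only remaining designs have $k=3$ and $n_1=n_3=1$. Data with $y_1\ne y_3$ are then noninterior, so every interior point has the form $(m,0)$. The prior which is flat in $\alpha$ on the line $\beta=0$ has posterior mean $m/N$ there. At noninterior points, (2.2) forces $\hat\pi_i=\tilde\pi_i=y_i/n_i$. Thus (A1) holds on every face. Lemmas 2.1 and 2.2 now give the following result.

**Proposition 3.3.** *Assume that the design is symmetric.*

1. *If $k\ge3$ is odd, the MLE is admissible if and only if $k=3$ and $n_1=n_3=1$.*
2. *If $k\ge4$ is even and $N\ge8$, the MLE is inadmissible.*

*In particular, for $k\ge3$ equally spaced doses with $n$ subjects at each, the MLE is inadmissible for every $n\ge2$.*

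For arbitrary doses, the Appendix gives an explicit bound which does not depend on the ratios of the group sizes.

**Proposition 3.4.** *Let $1<j<k$ and $\rho=(d_j-d_1)/(d_k-d_1)$. The MLE is inadmissible whenever*
$$
\min_in_i>3+\frac{20}{\rho(1-\rho)} .
$$

### 3.3. Numerical illustration

Take the doses $-1,0,1$ with $n$ subjects at each. At $y=(0,1,1)$, the constraint (2.2) gives fitted counts $(u,1-2u,1+u)$, where $u\in(0,1/2)$ solves
$$
\frac{u(1+u)}{(n-u)(n-1-u)}=\Bigl(\frac{1-2u}{n-1+2u}\Bigr)^2 .
$$
The cycle of Case 1 has ratio $K=(3n-2)u/\{2(n-1-u)\}$. Table 1 shows that this is far from the value one required for admissibility. Berkson's example is $n=10$.

**Table 1.** Cycle ratio of the MLE for three equally spaced doses

| $n$ | 2 | 3 | 5 | 10 |
|---|---|---|---|---|
| $u$ | 0.206 | 0.218 | 0.225 | 0.229 |
| $K$ | 0.52 | 0.43 | 0.39 | 0.37 |

## 4. Properties in hierarchical log-linear models

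Consider a multinomial sample of size $n$, cross-classified by variables with at least two levels each. A hierarchical model is given by a family $\Delta$ of sets of variables which contains all singletons and is closed under taking subsets. The constraint (2.2) says that the fitted and observed $D$-margins agree for every $D\in\Delta$.

The interaction graph joins two variables when they form a set in $\Delta$. The model is decomposable if and only if every complete set of this graph belongs to $\Delta$ and the graph has no chordless cycle of length four or more [14].

### 4.1. Reduction to a derived problem

For $r\ge3$, let $\mathcal M_r$ be the model for the $2^r$ table which omits only the $r$-factor interaction. We show that the constraint reduces every nondecomposable model to some $\mathcal M_r$.

*Case 1: The graph has a chordless cycle $v_1,\dots,v_l$, $l\ge4$.* Put $r=3$. Let $\mathcal B$ be the set of cells in which the variables off the cycle are at level 1, those on the cycle are at level 1 or 2, and $v_3,\dots,v_l$ are at a common level. Then $\mathcal B$ is a $2^3$ table. A set in $\Delta$ meets the cycle in at most an edge. Hence, on $\mathcal B$, the constraints fix exactly the three two-way margins.

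*Case 2: There is no such cycle.* Let $S$ be a smallest complete set not in $\Delta$, and put $r=|S|\ge3$. Let $\mathcal B$ be the set of cells in which the variables outside $S$ are at level 1 and those in $S$ are at level 1 or 2. On this $2^r$ table, the constraints fix exactly the margins of the proper subsets of $S$.

In either case, suppose that $y$ is supported on $\mathcal B$. The zeros in the fixed one-way and two-way margins force every nonnegative solution of (2.2) to be supported on $\mathcal B$. The entropy characterization then shows that the MLE is that of $\mathcal M_r$.

**Lemma 4.1.** *Each cycle in $\mathcal M_r$ gives a cycle in the original model, at the same sample size, for which the MLE has the same ratio.*

### 4.2. Admissibility in the derived problem

Put $q=2^{r-1}\ge4$. Divide the cells of the $2^r$ table by parity into two classes $\mathcal E$ and $\mathcal O$, each with $q$ cells. The constraint leaves one free scalar $s$:
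$$
\mu_a=y_a-s\quad(a\in\mathcal E),\qquad \mu_a=y_a+s\quad(a\in\mathcal O).
$$
The model consists of the positive probability vectors with $\prod_{\mathcal E}p_a=\prod_{\mathcal O}p_a$. At an interior point, the MLE is given by the unique $s$ for which all $\mu_a>0$ and
$$
\prod_{a\in\mathcal O}(y_a+s)=\prod_{a\in\mathcal E}(y_a-s).
\tag{4.1}
$$
In the Appendix we compare the roots of (4.1) around a cycle of length three when $n\ge q+2$, and we construct priors when $n\le q+1$. This determines the exact threshold.

**Proposition 4.1.** *In the model $\mathcal M_r$, $r\ge3$, the MLE is admissible if and only if $n\le2^{r-1}+1$.*

Meeden *et al.* [15] proved that, in a decomposable model, the MLE of the cell probabilities is admissible under squared error loss for every sample size. Combining their theorem with Lemma 4.1 and the cycle used for Proposition 4.1, we obtain the classification.

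**Proposition 4.2.** *The MLE in a hierarchical log-linear model is admissible for all $n$ if and only if the model is decomposable. In a nondecomposable model it is inadmissible for every $n\ge2^{r-1}+2$, with $r$ as in Section 4.1. In particular, it is inadmissible for every $n\ge6$ in any nondecomposable graphical model.*

**Remark 4.1.** Except in Proposition 3.3, our cycles already close at the level of the tables $y$. Lemma 2.1 can therefore be applied to the same estimator $\hat p$ in the saturated model, where $T=y$. The resulting estimator has smaller risk than $\hat p$ at every positive probability array, whether or not the fitted model is true.

## 5. Concluding remarks

We have identified the logistic and hierarchical log-linear models in which maximum likelihood is admissible at every sample size: they are the saturated and the decomposable ones, respectively. In the other cases treated here, the MLE is improved by changing it at three or four values of the sufficient statistic. The gain from so local a change may be very small, and we do not propose (2.4) for practical use. The likelihood equations themselves are compatible with admissibility, since $\tilde p$ satisfies them in every model.

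Some small samples remain undecided. In logistic regression these are the samples below the threshold of Proposition 3.1 which are not covered by Propositions 3.2–3.4, such as four equally spaced doses with one subject at each. In nondecomposable models other than $\mathcal M_r$, the bound of Proposition 4.2 need not be sharp. We also do not know when $\tilde p$ dominates the MLE.

## Appendix: Proofs

**Proof of Proposition 3.1.** Suppose that the model is not saturated.

*Reduction.* Let $S$ be a subspace of smallest dimension in which the design vectors are linearly dependent. Choose $\xi$ orthogonal to $S$ with $\xi'x_i\ne0$ for all $x_i\notin S$. For those $i$, set $y_i=n_i$ if $\xi'x_i>0$ and $y_i=0$ otherwise. The constraint (2.2) forces their fitted counts to equal $y_i$, and the remaining fitted counts are the MLE for the design vectors in $S$.

It therefore suffices to find a ratio (3.1) different from one in this derived design. So we assume that $x_1,\dots,x_k\in\mathbb R^m$, that $k>m$, and that any $m$ of these vectors are independent.

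*Expansion of the ratio.* For positive weights $\omega_i$, regard $\theta$ as a function of $\tau=\sum_i\omega_i\pi_ix_i$. It is smooth jointly in $(\tau,\omega)$. Put
$$
I=\sum_i\omega_i\pi_i(1-\pi_i)x_ix_i',\qquad h_{ij}=x_i'I^{-1}x_j,\qquad b_i=(\pi_i-\tfrac12)h_{ii},
$$
and let $\partial_i=x_i'\nabla_\tau$ and $\lambda_i=-\log(1-\pi_i)$. Then
$$
\partial_i\eta_j=\partial_j\eta_i=h_{ij},\qquad \partial_i^2\eta_j=\partial_jh_{ii},\qquad \partial_i\lambda_i=\pi_ih_{ii}.
$$
With weights $n_i/N$ and $\tau=t/N$, we have
$$
\log A_i(t)=\eta_i(\tau)+\lambda_i(\tau+x_i/N)-\lambda_i(\tau).
$$
Fix $\theta$ and take $y_i=\lfloor n_i\pi_i(\theta)\rfloor$. For large $N$ the four points in (3.1) are interior sample points. In the Taylor expansion of $\log K_{ij}$ the terms of order $1/N$ cancel, and
$$
N^2\log K_{ij}\ \to\ \tfrac12\partial_jh_{ii}+\partial_i(\pi_jh_{jj})-\tfrac12\partial_ih_{jj}-\partial_j(\pi_ih_{ii})
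=\partial_ib_j-\partial_jb_i .
$$
By Lemma 2.1, it is enough to show that this limit is nonzero for some $\theta$, $i$ and $j$.

Suppose that it always vanishes. If $\sum_jv_jx_j=0$, then $\partial_i\sum_jv_jb_j=\sum_jv_j\partial_jb_i=0$ for each $i$. Thus $\sum_jv_jb_j$ is constant, and it is zero at $\theta=0$. Consequently,
$$
\text{for every }\theta,\ \ b_i\text{ is a linear function of }x_i .
\tag{A.1}
$$
We show that (A.1) is impossible.

*The form of the design.* Let $H$ be a hyperplane spanned by design vectors, with normal $\nu$; for $m=1$, take $H=\{0\}$. Put $\theta=z\nu$ and let $z\to\infty$. Then $I$ tends to a positive semidefinite matrix with kernel spanned by $\nu$, so its adjugate tends to $c\,\nu\nu'$ with $c>0$. Hence
$$
2b_i\det I\ \to\ c\,(\nu'x_i)\,|\nu'x_i| .
$$
By (A.1) this limit is linear in $x_i$. It vanishes on $H$, so it is a multiple of $\nu'x_i$. Therefore all nonzero values of $|\nu'x_i|$ are equal.

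Use $x_1,\dots,x_m$ as a basis. Any other design vector has no zero coordinate, so the preceding conclusion shows that all its coordinates are $\pm1$. This excludes $m=1$, because $x_i\ne\pm x_1$.

Suppose that there are two further design vectors $x$ and $x^*$. Since $x^*\ne\pm x$, they agree in one coordinate and differ in another, say the first and the second. Apply the same conclusion to the hyperplane spanned by $x,x_3,\dots,x_m$. Its normal satisfies $|\nu'x^*|=2|\nu'x_1|\ne0$, a contradiction.

Thus $k=m+1\ge3$. After interchanging success and failure in some groups, which preserves (A.1), we have $x_1+\dots+x_k=0$.

*The remaining designs.* Now $\eta$ ranges over all vectors with $\sum_i\eta_i=0$. Put $\gamma_i=1/\omega_i$ and
$$
\zeta_i=\{\omega_i\pi_i(1-\pi_i)\}^{-1}=2\gamma_i(1+\cosh\eta_i).
$$
The matrix with entries $h_{ij}/\sqrt{\zeta_i\zeta_j}$ is the projection orthogonal to $(\sqrt{\zeta_1},\dots,\sqrt{\zeta_k})'$. Hence $h_{ii}=\zeta_i\sum_{l\ne i}\zeta_l/\sum_l\zeta_l$. The equation $\sum_ib_i=0$, which follows from (A.1), becomes
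$$
\sum_i\sum_{l\ne i}\gamma_i\gamma_l\sinh\eta_i\,(1+\cosh\eta_l)=0 .
$$
At $\eta=(z,-z,0,\dots,0)$ the left side is $2(\gamma_1-\gamma_2)\sinh z\sum_{l\ge3}\gamma_l$. Permuting the indices shows that all the $\gamma_i$ are equal. At $\eta=(z,z,-2z,0,\dots,0)$ the left side is then
$$
\gamma_1^2(2k-5)(2\sinh z-\sinh2z),
$$
which is nonzero for $z\ne0$. This is the required contradiction. ∎

**Proof of Proposition 3.2.** Fix $u_1,\dots,u_{k-1}$ such that any $J+1$ of $x_1,\dots,x_{k-1}$ are independent. This excludes only a null set. Choose $j$ so that $u_j$ is a vertex of their convex hull.

We first find counts $y^0$ for these $k-1$ groups such that $y^0$ and $y^1=y^0+e_j$ are both interior. In case (2), take $y_l^0=1$ for all $l$. In case (1), the $k-2\ge J+2$ vectors other than $x_j$ satisfy a relation $\sum_lv_lx_l=0$ with all $v_l\ne0$. Take $y_l^0=0$ if $v_l>0$, $y_l^0=n_l$ if $v_l<0$, and $y_j^0=0$. Adding a small positive multiple of $v$ shows that the data of these $k-2$ groups are interior. Their design vectors span $\mathbb R^{J+1}$, so the data stay interior when any further groups are added.

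Let $\theta^r=(\alpha^r,\beta^r)$ be the MLE based on $y^r$, $r=0,1$, with fitted probabilities $\pi_l^r$. Subtracting the constraints gives
$$
\sum_{l<k}n_l(\pi_l^1-\pi_l^0)x_l=x_j .
$$
If $\beta^0=\beta^1$, the coefficients on the left would all have the same sign and would sum to one. This is impossible because $u_j$ is a vertex. Hence there is a vector $\nu$ for which the numbers $\gamma^r=\nu'\beta^r$ are unequal and at least one is negative.

Append $y_k=0$ or $y_k=1$ to $y^0$ and $y^1$. The four data sets are interior for every $u_k$, and they form a cycle if $u_k\ne u_j$. By the implicit function theorem, $\log K_{kj}$ is real analytic in $u_k\in\mathbb R^J$. We show that it is unbounded along $u_k=L\nu$ as $L\to\infty$.

Let $\ell_r$ be the Bernoulli log-likelihood of $y^r$. The full log-likelihood is at most $\ell_r$ and equals $-N\log2$ at $\theta=0$. So each of the four MLEs satisfies $\ell_r(\hat\theta)\ge-N\log2$, and they stay in a fixed compact set. In particular, the two factors $A_j$ in (3.1) are bounded away from zero and infinity. The likelihood equation is
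$$
\nabla\ell_r(\hat\theta)=(n_k\hat\pi_k-y_k)x_k .
\tag{A.2}
$$

For $y_k=0$ we claim that $L^{-1}\log\hat\pi_k\to\min(\gamma^r,0)$.

* If $\gamma^r<0$, the full log-likelihood at $\theta^r$ tends to $\max\ell_r$. Hence $\hat\theta\to\theta^r$, and the claim follows.
* If $\gamma^r\ge0$ and the claim fails, then $\hat\pi_k$ is exponentially small along a sequence of values of $L$. By (A.2), $\hat\theta\to\theta^r$ along this sequence. This gives $L^{-1}\log\hat\pi_k\to0$, a contradiction.

Now let $y_k=1$. If $n_k=1$, the same argument gives $L^{-1}\log(1-\hat\pi_k)\to-\max(\gamma^r,0)$. If $n_k\ge2$, then (A.2) gives $\hat\pi_k\to1/n_k$.

Thus $L^{-1}\log A_k$, evaluated at the data $(y^r,0)$, tends to $\gamma^r$ when $n_k=1$ and to $\min(\gamma^r,0)$ when $n_k\ge2$. In both cases the limits for $r=0$ and $r=1$ differ, so $|\log K_{kj}|\to\infty$.

A nonzero real analytic function vanishes only on a null set. Fubini's theorem and Lemma 2.1 complete the proof. ∎

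**Proof of Proposition 3.4.** Shift the doses so that $d_j=0$, and put $n_0=\min_ln_l$ and $L=d_k-d_1$. For $i\in\{1,k\}$, consider the interior data
$$
y^1=e_j,\qquad y^2=2e_j,\qquad y^3=e_j+e_i,\qquad y^4=2e_j+e_i .
$$
Let $(\alpha^r,\beta^r)$ and $\pi_l^r$ be the corresponding MLEs, and put $\lambda_l^r=-\log(1-\pi_l^r)$. The total fitted numbers of successes are $m_r=1,2,2,3$. Hence $0\le\lambda_l^r\le m_r/(n_0-3)$. With $D_l=\lambda_l^1-\lambda_l^2-\lambda_l^3+\lambda_l^4$, formula (3.1) gives
$$
\log K_{ij}=(\beta^1-\beta^2)d_i+\alpha^3-\alpha^2+D_j-D_i ,
$$
and $D_j-D_i\le8/(n_0-3)$.

By (2.2), $v_l=n_l\pi_l^2/2$ and $v_l^*=n_l\pi_l^3/2$ are probability distributions on the doses, with means $0$ and $d_i/2$. Their total variation distance is therefore at least $|d_i|/(2L)$. By Pinsker's inequality,
$$
\frac{d_i^2}{2L^2}\le\sum_lv_l\log\frac{v_l}{v_l^*}
=\alpha^2-\alpha^3+\sum_lv_l(\lambda_l^3-\lambda_l^2)
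\le\alpha^2-\alpha^3+\frac2{n_0-3}.
$$
It follows that
$$
\log K_{ij}\le(\beta^1-\beta^2)d_i-\frac{d_i^2}{2L^2}+\frac{10}{n_0-3}.
$$
The slopes $\beta^1$ and $\beta^2$ do not depend on $i$. Since $d_1=-\rho L$ and $d_k=(1-\rho)L$,
$$
(1-\rho)\log K_{1j}+\rho\log K_{kj}\le-\frac{\rho(1-\rho)}2+\frac{10}{n_0-3}<0 .
$$
One of the two ratios is less than one, and Lemma 2.1 applies. ∎

**Proof of Proposition 4.1.** *Inadmissibility for $n\ge q+2$.* Choose $i\in\mathcal E$ and distinct cells $j,k,l\in\mathcal O$. Put $m=n-q-2$ and
$$
z=\mathbf 1_{\mathcal E}+e_k+me_l ,
$$
where $\mathbf 1_{\mathcal E}$ is the indicator of $\mathcal E$. The tables $z+e_i$, $z+e_j$ and $z+e_k$ have total $n$ and distinct margins, and they form a cycle. Each is positive on $\mathcal E$, has a count of one in $\mathcal E$, and has a zero in $\mathcal O$. So each is interior, with root $s\in(0,1)$ in (4.1).

Let $a,b,c$ be the values of $s/(1-s)$ for these three tables, and put
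$$
G(x)=x^{q-3}\{m+(m+1)x\}.
$$
Dividing (4.1) by $(1-s)^q$ gives
$$
G(a)\,a(1+2a)=2+a,\qquad G(b)(1+2b)^2=1,\qquad G(c)\,c(2+3c)=1 .
\tag{A.3}
$$
The function $G(x)x(1+2x)/(2+x)$ is strictly increasing, and it is at least one at $x=1$. Hence $a\le1$. The cycle ratio is
$$
K=\frac{\hat\mu_j(z+e_i)\,\hat\mu_k(z+e_j)\,\hat\mu_i(z+e_k)}{\hat\mu_i(z+e_j)\,\hat\mu_j(z+e_k)\,\hat\mu_k(z+e_i)}
=\frac{c^*}{c},\qquad c^*=\frac{a(1+2b)}{1+2a}.
$$
We show that $G(c^*)\,c^*(2+3c^*)>1$. By (A.3) this implies $c^*>c$, and hence $K>1$.

Put
$$
\lambda=\frac{2a}{1+2a}\in(0,\tfrac23],\qquad u=1+2b>1,\qquad
\Gamma=G(a)=\frac{(4-3\lambda)(1-\lambda)}{\lambda}\ge1 .
$$
Then $c^*=(1-\lambda)a+\lambda b=\lambda u/2$. Since $G$ is log-concave on $(0,\infty)$, we have $G(c^*)\ge\Gamma^{1-\lambda}u^{-2\lambda}$. Therefore
$$
G(c^*)\,c^*(2+3c^*)\ge\Gamma^{1-\lambda}\lambda\bigl(u^{1-2\lambda}+\tfrac34\lambda u^{2-2\lambda}\bigr).
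$$
For $u>1$, the derivative of the right side in $u$ has the sign of
$$
1-2\lambda+\tfrac32\lambda(1-\lambda)u>(1+\lambda)(1-\tfrac32\lambda)\ge0 .
$$
The right side thus exceeds its value at $u=1$. The logarithm of that value is
$$
\phi(\lambda)=(1-\lambda)\log\Gamma+\log\lambda+\log(1+\tfrac34\lambda).
$$
Regarding $\Gamma$ as a function of $\lambda$, we have $\phi(2/3)=0$ and
$$
\phi'(\lambda)=-\log\Gamma-\frac{3\lambda(2-3\lambda)}{16-9\lambda^2}\le0\qquad\text{on }(0,\tfrac23].
$$
So $\phi\ge0$ on this interval. This proves $K>1$, and Lemma 2.1 applies.

*Admissibility for $n\le q+1$.* A table is noninterior exactly when it has a zero in each parity class. The only nonnegative solution of the constraint is then $\mu=y$, so that $\hat p=\tilde p$. Thus (A1) holds on all proper faces.

For $n<q$ there is no interior point. For $n=q$ the only interior point is $W'\mathbf 1_{\mathcal E}=W'\mathbf 1_{\mathcal O}$. The MLE there is the uniform distribution, and (A1) holds with a point mass. In both cases Lemma 2.2 gives admissibility.

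Let $n=q+1$. The interior points are $t_i=W'(\mathbf 1_{\mathcal E}+e_i)$, one for each cell $i$. The fitted count at $t_i$ is $1+s$ in cell $i$, $s$ in the other cells of its class, and $1-s$ in the opposite class, where
$$
s^{q-1}(1+s)=(1-s)^q .
$$
Clearly $s<1/2$. The inequality of arithmetic and geometric means gives $1-s\le s+1/q$. Hence all coefficients in
$$
M=s\,\mathbf 1\mathbf 1'+(1-2s)\sum_{i\in\mathcal E,\,j\in\mathcal O}(e_i+e_j)(e_i+e_j)'+\{1-q(1-2s)\}\sum_ie_ie_i'
$$
are nonnegative. The $i$th row of $M$ is $\hat\mu(t_i)'$.

The uniform distribution, the points $(e_i+e_j)/2$ with $i\in\mathcal E$ and $j\in\mathcal O$, and the points $e_i$ all lie in the closure of the model. So there is a finite measure $\nu$ on this closure with $\int pp'\,d\nu=M$. It satisfies
$$
\int p_i\,d\nu=n,\qquad \int p_i\,p\,d\nu=n\,\hat p(t_i).
$$

Suppose that the risk of $\delta$ is nowhere larger than that of $\hat p$. By Lemma 2.2, the two estimators agree at noninterior points. In the model, $P_\theta(t_i)=c(t_i)\,p_i\prod_{j\in\mathcal E}p_j$. Dividing the risk difference by $\prod_{j\in\mathcal E}p_j$ gives
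$$
\sum_ic(t_i)\,p_i\bigl\{\|\delta(t_i)-p\|^2-\|\hat p(t_i)-p\|^2\bigr\}\le0 .
$$
This inequality extends by continuity to the closure of the model. Integrating it against $\nu$ yields
$$
n\sum_ic(t_i)\,\|\delta(t_i)-\hat p(t_i)\|^2\le0 .
$$
Hence $\delta=\hat p$, and the MLE is admissible. ∎
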